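\documentclass[prl,nofootinbib,twocolumn]{revtex4}
\def\mysection#1{{\bf #1.} }
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Two Higgs in plain sight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the $ZZ^*\to4\ell$ and $\gamma\gamma$ peaks at 125~GeV belong mostly to two different particles? Efrati, Grossman and Hochberg found this to be possible in a two Higgs doublet model with stops, but only with a strongly enhanced diphoton rate and a dominance factor of at most three. We treat the question analytically, at leading order, for a general scalar sector. If the new particles in the loops are top-like, we derive an upper bound on the vector boson fusion rate that the data violate, whatever the mixings, Yukawa couplings, CP phases and exotic widths. If other charged particles are allowed, the two peaks can be shared among the resonances in any proportion while every measured rate keeps exactly its Standard Model value. We find the smallest new diphoton amplitude that this requires, and give a weakly coupled renormalizable model with dominance factors of up to 30. We also show how two further observables bound the separation of the peaks for any number of resonances.
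\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\mysection{Introduction}
The 125~GeV boson found by ATLAS~\cite{ATLASdisc} and CMS~\cite{CMSdisc} has by now been measured in many production and decay modes, with rates that agree with the Standard Model (SM)~\cite{Nature,ATLAS26,CMS26}. Such agreement need not mean that only one particle is involved. Efrati, Grossman and Hochberg~\cite{EGH} asked whether the four-lepton and diphoton peaks might come mostly from two different, nearly degenerate states. In a two Higgs doublet model (2HDM) and several extensions, they found solutions only when top-like scalars are added. These solutions need $\tan\beta<1$ and a diphoton rate at least 1.7 times that of the SM, and the leading state in each channel exceeds the other by a factor of no more than three.

So large a diphoton rate is now excluded. This removes those solutions but leaves the question open: Can the two peaks be different particles if all rates are as measured, or even exactly as in the SM? We show that the answer depends on the part of the diphoton amplitude that is not tied to the $W$ and gluon couplings. Without it the scenario is excluded, in a class of models much larger than that of~\cite{EGH}. With it the peaks can be almost completely separated, with no change in any measured rate.

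%%%%%%%%%%%%%%%%%%%%
\mysection{Preliminaries}
Consider spin-zero resonances $\phi_i$, $i=1,\dots,n$, near 125~GeV. As in~\cite{EGH}, we work at leading order, assume custodial symmetry, and take the splittings to be unresolved but much larger than the widths, so that rates add. Let $C_i$ be the total width of $\phi_i$ and $\abs{c_{Xi}}^2$ its partial width into a pair of $X=V,g,\gamma,b,\tau,\dots$, both in SM units. Here $V$ stands for $W$ or $Z$, and $c_{Vi}$ is the real tree-level coupling. The signal strength for production through the coupling $P$ and decay through $X$ is
\begin{equation}\label{eq:mu}
\mu_{P\to X}=\sum_i\mu^i_{P\to X}\,,\quad
\mu^i_{P\to X}=\frac{\abs{c_{Pi}}^2\abs{c_{Xi}}^2}{C_i}\,.
\end{equation}
The case $P=V$ covers vector boson fusion (VBF) and $q\bar q\to V\phi$, which we call the $V$-tagged sample. The inclusive rates are $R_X=\sum_iR^i_X$ with $R_X^i=\sigma_i\abs{c_{Xi}}^2/C_i$, where $\sigma_i$ is the total cross section in SM units. Gluon fusion makes up a fraction $f_g=0.87$ of the SM cross section, and so
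\begin{equation}\label{eq:fg}
f_g\,\mu^i_{g\to V}\leq R^i_{ZZ^*}\,.
\end{equation}

The two-resonance scenario is defined by
\begin{equation}\label{eq:cond}
R^1_{ZZ^*}\geq k\,R^2_{ZZ^*}\,,\qquad
R^2_{\gamma\gamma}\geq k\,R^1_{\gamma\gamma}\,,
\end{equation}
with a dominance factor $k>1$. The choice made in~\cite{EGH} is $k=3$. For general $n$ we use the shares of the states in the two peaks, and their separation $D$:
\begin{equation}
q_i=\frac{R^i_{ZZ^*}}{R_{ZZ^*}}\,,\quad
p_i=\frac{R^i_{\gamma\gamma}}{R_{\gamma\gamma}}\,,\quad
D=\frac12\sum_i\abs{p_i-q_i}\,.
\end{equation}
A single particle has $D=0$, disjoint sets of particles have $D=1$, and Eq.~\eqref{eq:cond} implies $D\geq(k-1)/(k+1)$. The same quantities in the $V$-tagged sample are denoted $q^V_i$, $p^V_i$ and $D_V$. We will need the standard inequality (see {\it e.g.}~\cite{FvdG})
\begin{equation}\label{eq:DF}
D^2+F^2\leq1\,,\qquad F\equiv\sum_i\sqrt{p_iq_i}\,.
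\end{equation}
It follows by applying the Cauchy--Schwarz inequality to $2D=\sum_i\abs{\sqrt{p_i}-\sqrt{q_i}}(\sqrt{p_i}+\sqrt{q_i})$.

Several earlier works bear on our question. Degenerate states can be revealed by double ratios of rates~\cite{GJK} or by the rank of the matrix $\mu_{P\to X}$~\cite{GSZ,DHP}, a test that ATLAS and CMS have carried out~\cite{Run1}. These methods bound $n$ from below, and do not bound $D$ from above. Specific models were confronted with data in~\cite{Ferreira,ChenLiu,Bian,AbdusSalam}. A singlet that merely mixes with the Higgs is known to leave all rates unchanged~\cite{Twin}, but the two states then have equal branching ratios and $D=0$. Closest to our construction is the work of Batell, McKeen and Pospelov~\cite{BMP}, who coupled such a singlet to charged matter in order to raise the diphoton rate, and noted that the two peaks can then shift relative to each other. We borrow their ingredients. What we add is that the separation can be made almost total while the rates do not change at all.

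For the loop-induced couplings we use the normalization of~\cite{Carmi,EGH}, in which $\abs{\hat c_g^{\rm SM}}=0.96$ and $\hat c_\gamma^{\rm SM}=-0.82$. (We drop the percent-level phase of the latter.) To allow for CP violation, $\hat c_{gi}$ and $\hat c_{\gamma i}$ are complex two-component vectors holding the CP-even and CP-odd amplitudes, and $c_{Vi}$ lies along the even direction. Any scalar or fermion that is a color triplet of charge $2/3$ gives $\delta\hat c_\gamma=\frac29\,\delta\hat c_g$, whatever its mass and couplings~\cite{Carmi}. We call such particles top-like. For the $b$ quark the factor is $\frac1{18}=\frac29-\frac16$. We may therefore write
\begin{align}
\hat c_{\gamma i}={}&-1.04\,c_{Vi}+\tfrac29\,\hat c_{gi}\nonumber\\
&-\tfrac16A_b\,c_{bi}+\tfrac16A_\tau c_{\tau i}+\hat c_\gamma^{\rm SM}\epsilon_i\,,
\end{align}
where the first term is the $W$ loop. The loop functions obey $\abs{A_b}\lesssim0.12$ and $\abs{A_\tau}\lesssim0.025$ for either parity. This equation defines $\epsilon_i$, which collects all remaining loops, including that of a charged Higgs. Dividing by $\hat c_\gamma^{\rm SM}$, and setting $c_{gi}=\hat c_{gi}/\abs{\hat c_g^{\rm SM}}$, gives
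\begin{gather}
c_{\gamma i}=w\,c_{Vi}-\rho\,c_{gi}+\zeta_i+\epsilon_i\,,\label{eq:lin}\\
w=1.27\,,\quad\rho=0.26\,,\nonumber\\
\abs{\zeta_i}\leq0.03\abs{c_{bi}}+0.006\abs{c_{\tau i}}\,.\nonumber
\end{gather}
If the light fermion loops are neglected throughout, then $\zeta_i=0$ and $w=1+\rho$.

All the models of~\cite{EGH}, where the charged Higgs loop is dropped, have $\epsilon_i=0$. This includes the vector-like bottom quark, whose effect is limited by $\sin^2\theta_L\lesssim0.002$~\cite{EGH} and fits within our rounded bound on $\zeta_i$.

%%%%%%%%%%%%%%%%%%%%
\mysection{Top-like loops}
We first show that the scenario fails when $\epsilon_i$ is absent or small. Nothing is assumed about the scalar potential, the Yukawa couplings, the number of top-like particles or exotic decays. Define
\begin{equation}\label{eq:eta}
\eta=0.03\sqrt{\mu_{V\to b}}+0.006\sqrt{\mu_{V\to\tau}}+\frac{\norm{\epsilon}}{\sqrt{B_V}}\,,
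\end{equation}
where $\norm{\epsilon}^2=\sum_i\abs{\epsilon_i}^2$ and $B_V=0.24$ is the SM branching ratio into $WW^*$ and $ZZ^*$. With $r=R_{\gamma\gamma}/R_{ZZ^*}$, define also
\begin{equation}
d_1=w-\sqrt{r/k}\,,\qquad d_2=\sqrt{kr}-w\,.
\end{equation}
For $k=3$ both are positive when $0.54<r<4.8$. Three statements hold:

\begin{itemize}
\item Two resonances that obey Eq.~\eqref{eq:cond}, with $d_{1,2}>0$, satisfy
\begin{align}\label{eq:main}
\sqrt{\mu_{V\to V}}\leq{}&\rho\left[\frac{R_{ZZ^*}}{f_g}\left(\frac{q_1}{d_1^2}+\frac{q_2}{d_2^2}\right)\right]^{1/2}\nonumber\\
&+\frac{\eta}{\min(d_1,d_2)}\,,
\end{align}
where $q_2=1-q_1\leq1/(k+1)$.

\item For any number of resonances,
\begin{equation}\label{eq:DV}
D_V\leq\frac{\rho\sqrt{\mu_{g\to V}}+\eta}{w\sqrt{\mu_{V\to V}}}\,.
\end{equation}

\item For any number of resonances, if $\epsilon_i=0$ and light fermion loops are neglected, SM rates imply $D=0$.
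\end{itemize}

To derive them, form the vectors $u_X$ with components $u_{Xi}=c_{Vi}c_{Xi}/\sqrt{C_i}$, so that $\abs{u_{Xi}}^2=\mu^i_{V\to X}$. The decay into gluons is not measured. However, Eq.~\eqref{eq:mu} is symmetric in $P$ and $X$, so $\norm{u_g}^2$ equals the well measured rate $\mu_{g\to V}$. Multiplying Eq.~\eqref{eq:lin} by $c_{Vi}/\sqrt{C_i}$ gives
\begin{equation}\label{eq:vec}
u_\gamma-w\,u_V=-\rho\,u_g+e\,,\qquad\norm{e}\leq\eta\,,
\end{equation}
with $e_i=c_{Vi}(\zeta_i+\epsilon_i)/\sqrt{C_i}$. The bound on $\norm{e}$ follows from the triangle inequality and $C_i\geq B_Vc_{Vi}^2$.

For the first statement, let $x_i=\abs{c_{\gamma i}}/\abs{c_{Vi}}$. The production cross section cancels in this ratio, so $x_i^2=r\,p_i/q_i$. Eq.~\eqref{eq:cond} then gives $x_1\leq\sqrt{r/k}$ and $x_2\geq\sqrt{kr}$, that is, $\abs{x_i-w}\geq d_i$. The $i$th component of the left-hand side of Eq.~\eqref{eq:vec} has length at least $\abs{x_i-w}\abs{u_{Vi}}$. Using Eq.~\eqref{eq:fg},
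\begin{equation}
d_i\abs{u_{Vi}}\leq\rho\sqrt{q_iR_{ZZ^*}/f_g}+\abs{e_i}\,.
\end{equation}
This holds trivially if $c_{Vi}=0$, as for a pseudoscalar. Dividing by $d_i$ and applying the triangle inequality to the sum in quadrature over $i$ gives Eq.~\eqref{eq:main}.

For the second, let $\cos\Theta=\abs{u_V^\dagger u_\gamma}/(\norm{u_V}\norm{u_\gamma})$. Bounding the scalar product term by term gives $\cos\Theta\leq\sum_i(p^V_iq^V_i)^{1/2}$, and so $D_V\leq\sin\Theta$ by Eq.~\eqref{eq:DF}. The distance from $wu_V$ to the line spanned by $u_\gamma$ is $w\norm{u_V}\sin\Theta$. It cannot exceed $\norm{u_\gamma-wu_V}\leq\rho\norm{u_g}+\eta$, which is Eq.~\eqref{eq:DV}.

For the third, Eq.~\eqref{eq:vec} becomes $(1+\rho)u_V=u_\gamma+\rho u_g$, with all three vectors of unit length. The triangle inequality is saturated, so $u_\gamma=u_V$. Every state with $c_{Vi}\neq0$ then has $R^i_{\gamma\gamma}=R^i_{ZZ^*}$. These states already supply $R_{\gamma\gamma}=1$, so no others contribute and $D=0$.

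\begin{table}[t]
\caption{Run 2 signal strengths~\cite{Nature}, as tabulated in~\cite{Heo}, with symmetrized errors. The last column is the weighted mean, ignoring correlations. We use the per-decay signal strengths for $R_X$, $W\phi$ production for $\mu_{V\to b}$, and VBF for the other $V$-tagged rates.}
\label{tab:data}
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & ATLAS & CMS & Mean\\\hline
$R_{\gamma\gamma}$ & $1.09(10)$ & $1.13(9)$ & $1.11(7)$\\
$R_{ZZ^*}$ & $1.04(11)$ & $0.97(12)$ & $1.01(8)$\\\hline
$\mu_{g\to V}$, $ZZ^*$ & $0.95(11)$ & $0.93(14)$ & \\
$\mu_{g\to V}$, $WW^*$ & $1.14(13)$ & $0.90(11)$ & $0.97(6)$\\\hline
$\mu_{V\to V}$, $ZZ^*$ & $1.33(48)$ & $0.32(40)$ & \\
$\mu_{V\to V}$, $WW^*$ & $1.13(19)$ & $0.73(26)$ & $0.94(14)$\\\hline
$\mu_{V\to b}$ & $1.06(27)$ & $1.26(42)$ & $1.12(23)$\\
$\mu_{V\to\tau}$ & $1.00(20)$ & $0.86(17)$ & $0.92(13)$\\\hline
\end{tabular}
\end{center}
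\end{table}

We now insert the data of Table~\ref{tab:data}, with $k=3$ and $\epsilon_i=0$. The central values give $d_1=0.665$, $d_2=0.546$ and $\eta=0.038$. The right-hand side of Eq.~\eqref{eq:main} is then largest at $q_2=1/4$, where it equals $0.446+0.069$. Hence
\begin{equation}\label{eq:num}
\mu_{V\to V}\leq0.27\,,\quad{\rm while}\quad\mu^{\rm exp}_{V\to V}=0.94\pm0.14\,.
\end{equation}
The origin of the conflict is simple. To cancel or overwhelm the $W$ loop, top-like particles must induce a gluon coupling much larger than $c_V$. At a fixed inclusive rate, little room is then left for VBF.

We have not performed a global fit, but the conflict survives large shifts of the inputs. Let them vary together over their $2\sigma$ ranges, so that $0.829\leq r\leq1.471$, $R_{ZZ^*}\leq1.17$ and $\mu_{V\to b,\tau}\leq1.6$. The right-hand side of Eq.~\eqref{eq:main} is convex in $\sqrt r$, so it suffices to check the two endpoints. They give $\mu_{V\to V}\leq0.57$ and $0.38$. The most recent ATLAS combination shows no VBF deficit either: assuming SM branching ratios it finds $3.6\pm0.4$~pb, against a prediction of $3.5$~pb~\cite{ATLAS26}.

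Top-like particles therefore cannot support the two-resonance scenario in any scalar sector. At the central values, Eq.~\eqref{eq:main} requires $\norm{\epsilon}>0.12$. For comparison, a heavy scalar of unit charge that gets all of its mass from the Higgs gives $0.05$. With more than two states and $\epsilon_i=0$, Eq.~\eqref{eq:DV} gives $D_V\leq0.24$, less than half the separation that corresponds to $k=3$. This last bound concerns the $V$-tagged sample only.

%%%%%%%%%%%%%%%%%%%%
\mysection{Arbitrary charged loops}
Next we let $\epsilon_i$ be free, and impose the strongest possible requirement on the rates, namely that they all equal their SM values. The results are:

\begin{itemize}
\item Any shares $p_i\geq0$ and $q_i>0$, for any $n$, can be obtained with $\sum_ic_{Vi}^2=1$, no exotic decays, and $\mu_{P\to X}=1$ for all $P$ and $X$ other than $P=X=\gamma$. In particular, every $k$ is possible.

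\item Neglecting light fermion loops, two resonances with SM rates that obey Eq.~\eqref{eq:cond} must have
\begin{equation}\label{eq:sharp}
\abs{\epsilon_1}\geq\left(1-1/\sqrt k\right)\abs{c_{V1}}\,,
\end{equation}
and this bound is attained for every $k$.
\end{itemize}

To establish the first, let $B=0.0023$ be the SM diphoton branching ratio, and choose
\begin{equation}\label{eq:mimic}
c_{Vi}=\sqrt{(1-B)q_i+Bp_i}\,,\quad
c_{\gamma i}=c_{Vi}\sqrt{\frac{p_i}{q_i}}\,.
\end{equation}
Let all other couplings of $\phi_i$ be $c_{Vi}$ times their SM values. Then $\sum_ic_{Vi}^2=1$, and the widths are
\begin{equation}
C_i=(1-B)c_{Vi}^2+Bc_{\gamma i}^2=c_{Vi}^4/q_i\,.
\end{equation}
For any $P,X\neq\gamma$, Eq.~\eqref{eq:mu} now gives
\begin{equation}\label{eq:exact}
\mu^i_{P\to X}=q_i\,,\qquad
\mu^i_{P\to\gamma}=\mu^i_{\gamma\to X}=p_i\,.
\end{equation}
Each of these sums to one, with no expansion in $B$.

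For the second, SM rates give $r=1$ and $x_1\leq1/\sqrt k$. We must have $c_{V2}\neq0$, since otherwise $\mu_{V\to\gamma}=x_1^2<1$. For both $P=g$ and $P=V$,
\begin{equation}
\sum_i\mu^i_{P\to V}=1\,,\qquad\sum_ix_i^2\,\mu^i_{P\to V}=1\,.
\end{equation}
As $x_1\neq x_2$, this linear system has a unique solution. Thus $\mu^1_{g\to V}=\mu^1_{V\to V}$, which means $\abs{c_{g1}}=\abs{c_{V1}}$. Eq.~\eqref{eq:lin} then gives $\abs{\epsilon_1}\geq(w-\rho-x_1)\abs{c_{V1}}$, and Eq.~\eqref{eq:sharp} follows. To attain it, take $q_1=p_2=k/(k+1)$ in Eq.~\eqref{eq:mimic}:
\begin{gather}
(c_{V1},c_{V2})=(\cos\theta,\ \sin\theta)\,,\nonumber\\
(c_{\gamma1},c_{\gamma2})=\left(\cos\theta/\sqrt k,\ \sqrt k\sin\theta\right),\label{eq:two}\\
\sin^2\theta=\frac{1+B(k-1)}{k+1}\,.\nonumber
\end{gather}
Here $\epsilon_i=c_{\gamma i}-c_{Vi}$, which saturates Eq.~\eqref{eq:sharp}.

In this solution the couplings of each state to fermions, gluons, $W$ and $Z$ are rescaled together. Eq.~\eqref{eq:exact} therefore also covers processes such as $t\phi$ production and $gg\to Z\phi$, and holds bin by bin in the production kinematics. The total $e^+e^-\to Z\phi$ cross section and the off-shell $gg\to VV$ amplitude depend on $\sum_ic_{Vi}^2$, and are standard as well. All double ratios~\cite{GJK} equal one, and the measured matrix of rates has rank one~\cite{GSZ}. At this order no improvement in the precision of these rates can exclude the scenario.

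%%%%%%%%%%%%%%%%%%%%
\mysection{Singlet plus charged scalars}
We now obtain Eq.~\eqref{eq:two} from a renormalizable theory. To the SM we add a real singlet $S$ and $N$ colorless scalar multiplets $\chi_a$, half of them in $(1,2)_{1/2}$ and half in $(1,1)_1$. Each contains one state of unit charge. The potential is
\begin{align}\label{eq:V}
V={}&\tfrac12\,\Phi^T{\cal M}^2\Phi\nonumber\\
&+\left[\lambda\abs{H}^2+(M-yS)^2\right]\sum_a\abs{\chi_a}^2\,,
\end{align}
where $\Phi^T=\left((\abs{H}^2-v^2/2)/v,\ S\right)$, $v=246$~GeV, $\lambda>0$, and ${\cal M}^2$ is a positive definite $2\times2$ matrix. Both terms are non-negative, and they vanish together only at $\abs{H}^2=v^2/2$, $S=\chi_a=0$. The electroweak vacuum is thus the global minimum at tree level.

In this vacuum $m_\chi^2=M^2+\lambda v^2/2$, and ${\cal M}^2$ is the mass matrix of the Higgs field $h$ and $S$. We choose its eigenvectors such that
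\begin{align}
h&=\cos\theta\,\phi_1+\sin\theta\,\phi_2\,,\nonumber\\
S&=-\sin\theta\,\phi_1+\cos\theta\,\phi_2\,.
\end{align}
The couplings of $\phi_i$ to fermions, gluons, $W$ and $Z$ come from $h$ alone, as Eq.~\eqref{eq:two} requires. The $\chi$ loops give a field $\varphi=h,S$ the photon coupling~\cite{Carmi}
\begin{equation}
\delta\hat c_\gamma=\frac{N A_s}{24}\,\frac{v}{2m_\chi^2}\frac{\partial m_\chi^2}{\partial\varphi}\,,
\end{equation}
with $A_s=3(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$ and $\tau=m_\phi^2/4m_\chi^2$. Hence
\begin{equation}\label{eq:epsmodel}
\epsilon_h=-\kappa N\frac{\lambda v^2}{2m_\chi^2}\,,\qquad
\epsilon_S=\kappa N\frac{yMv}{m_\chi^2}\,,
\end{equation}
where $\kappa=A_s/(24\abs{\hat c_\gamma^{\rm SM}})$ equals $0.0619$ for $m_\chi=110$~GeV and $0.0536$ for $200$~GeV. Rotated to the same basis, Eq.~\eqref{eq:two} reads
\begin{align}\label{eq:epsneed}
\epsilon_h&=\cos^2\theta/\sqrt k+\sqrt k\sin^2\theta-1\,,\nonumber\\
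\epsilon_S&=\left(\sqrt k-1/\sqrt k\right)\sin\theta\cos\theta\,.
\end{align}
For $k=3$, 10 and 30 this gives $(\epsilon_h,\epsilon_S)=(-0.133,0.501)$, $(-0.420,0.826)$ and $(-0.635,0.965)$. At fixed $m_\chi$, Eq.~\eqref{eq:epsmodel} can be solved in turn for $\lambda$, $M$ and $y$ whenever $-\kappa N<\epsilon_h<0$. Four solutions are listed in Table~\ref{tab:sum}.

For $B\to0$, Eq.~\eqref{eq:epsneed} traces the circle $(1+\epsilon_h)^2+\epsilon_S^2=1$. The loops then rotate the photon coupling in the $(h,S)$ plane without changing its length. This is the difference from~\cite{BMP}, where the basic mechanism has $\epsilon_h=0$ and $R_{\gamma\gamma}\simeq1+\epsilon_S^2$. The negative $\epsilon_h$ that we need arises from an ordinary positive quartic coupling.

The other properties of these solutions are as follows:
\begin{itemize}
\item They are weakly coupled. The largest quartic $s$-wave amplitude, from $SS$ into the $3N$ real components of $\chi$, is $\sqrt{3N}y^2/16\pi<0.08$. The multiplets are degenerate, so they do not contribute to the oblique parameters $S$ and $T$ at one loop.

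\item A splitting $\Delta m\simeq100$~MeV is about 25 times the SM width, and $C_i<1$, so interference is negligible. The means of the two peaks differ by $D\,\Delta m$, which is below the $110$~MeV uncertainty of the combined ATLAS mass measurement~\cite{mass}. As in~\cite{EGH,BMP}, the near degeneracy is imposed by hand, and so is Eq.~\eqref{eq:epsneed}.

\item The $\chi$ contribution to $Z\gamma$ is proportional to $\sum Q(T_3-Qs_W^2)=N(\frac14-s_W^2)$, and nearly cancels. For heavy $\chi$ these loops alone give
\begin{equation*}
\frac{\Gamma_{Z\gamma}}{\Gamma_{\gamma\gamma}}=\frac{2(\frac14-s_W^2)^2}{s_W^2c_W^2}\Big(1-\frac{m_Z^2}{m_\phi^2}\Big)^3\simeq4\times10^{-4},
\end{equation*}
compared with $0.68$ in the SM. The normalized $Z\gamma$ coupling thus shifts by about $0.03\,\epsilon_i$, and the rate by about one percent for $k=3$. The shift can be removed by giving the doublets and singlets slightly different couplings.

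\item The $\chi_a$ are too heavy for pair production at LEP. They can decay promptly to jets, through small Yukawa couplings of the doublets to light quarks and a small doublet--singlet mixing. Their LHC production is electroweak, far below that of the colored states excluded by paired dijet searches~\cite{dijet}. We have not recast these searches. The second row of Table~\ref{tab:sum} shows that the mass can be raised.
\end{itemize}
The $\chi$ loops also correct the tree-level vertices. These are next-to-leading-order electroweak effects, which we expect at the percent level and have not computed.

%%%%%%%%%%%%%%%%%%%%
\mysection{Beyond the measured rates}
Two observables do bound the separation, for any $n$ and any $\epsilon_i$.

The first is the one rate left out of Eq.~\eqref{eq:exact}, resonant light-by-light scattering. For each state with $c_{Vi}\neq0$, Eq.~\eqref{eq:mu} gives $\mu^i_{\gamma\to\gamma}=(\mu^i_{V\to\gamma})^2/\mu^i_{V\to V}$. Other states can only add to this rate, so
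\begin{equation}\label{eq:lbl}
\frac{\mu_{\gamma\to\gamma}\,\mu_{V\to V}}{(\mu_{V\to\gamma})^2}\geq\sum_i\frac{(p_i^V)^2}{q_i^V}\geq1+4D_V^2\,.
\end{equation}
The last step uses $\sum p^2/q=1+\sum(p-q)^2/q$ and the Cauchy--Schwarz inequality. The solution~\eqref{eq:two} predicts $\mu_{\gamma\to\gamma}=k-1+1/k$. A photon collider would find a standard $\gamma\gamma\to\phi\to b\bar b$ rate together with a large excess in $\gamma\gamma\to\phi\to\gamma\gamma$.

The second is the interference between the $ZZ^*$ and $\gamma^*\gamma^*$ amplitudes in the four-lepton distributions, proposed in~\cite{CHV} as a probe of the photon coupling of a single Higgs. As in that work, we treat the photon vertex as pointlike. Only amplitudes of the same resonance interfere, so the CP-even interference term, in SM units, is $R_{\rm int}=\sum_i\sigma_ic_{Vi}\,{\rm Re}\,c^{\rm even}_{\gamma i}/C_i$. The $i$th term is at most $(R^i_{ZZ^*}R^i_{\gamma\gamma})^{1/2}$ in magnitude, and Eq.~\eqref{eq:DF} gives
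\begin{equation}\label{eq:dual}
D^2+\frac{R_{\rm int}^2}{R_{ZZ^*}R_{\gamma\gamma}}\leq1\,.
\end{equation}
This has the form of the relation between which-way information and fringe visibility in an interferometer~\cite{Englert}. The solution~\eqref{eq:two} saturates it, with $R_{\rm int}=2\sqrt k/(k+1)$. With SM rates, establishing $R_{\rm int}>0.87$ would exclude $k\geq3$ whatever runs in the loops. We have not estimated the luminosity that either test requires.

%%%%%%%%%%%%%%%%%%%%
\mysection{Conclusions}
We have asked whether the four-lepton and diphoton signals at 125~GeV can be dominated by different particles, given what is now known about the rates. If the new particles in the loops are top-like, two resonances cannot do this. Eq.~\eqref{eq:main} limits the VBF diboson rate to $0.27$ of its SM value for central inputs, while the measured value is $0.94\pm0.14$. The bound covers all the models of~\cite{EGH}, and extends to arbitrary scalar mixing, CP violation, exotic widths and any number of top partners.

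\begin{table}[t]
\caption{Solutions of the model~\eqref{eq:V}, with masses in GeV. In each, the $\gamma\gamma$, $ZZ^*$, $WW^*$ and fermionic rates equal their SM values at leading order in all measured production modes. The last two columns are the observables of Eqs.~\eqref{eq:lbl} and~\eqref{eq:dual}, which equal one in the SM.}
\label{tab:sum}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$k$ & $D$ & $N$ & $m_\chi$ & $M$ & $\lambda$ & $y$ & $\sin^2\theta$ & $\mu_{\gamma\to\gamma}$ & $R_{\rm int}$\\\hline
3 & 0.50 & 6 & 110 & 88 & 0.143 & 0.75 & 0.251 & 2.3 & 0.87\\
3 & 0.50 & 12 & 200 & 178 & 0.272 & 0.71 & 0.251 & 2.3 & 0.87\\
10 & 0.82 & 12 & 110 & 73 & 0.226 & 0.75 & 0.093 & 9.1 & 0.57\\
30 & 0.94 & 16 & 110 & 66 & 0.256 & 0.73 & 0.034 & 29 & 0.35\\\hline
\end{tabular}
\end{center}
\end{table}

With colorless charged particles the answer is reversed, as Table~\ref{tab:sum} summarizes. Neither the enhanced diphoton rate nor the limit $k\leq3$ found in~\cite{EGH} is a general feature of the scenario. In the last row, 97\% of the four-lepton events come from one particle and 97\% of the diphoton events from another, and yet the rates are those of a single SM Higgs. The amplitude needed for this is fixed by the sharp bound~\eqref{eq:sharp}.

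Better mass measurements will restrict the splitting, and direct searches will restrict particular choices of charged matter. Short of resolving the line shape, Eqs.~\eqref{eq:lbl} and~\eqref{eq:dual} offer a way to establish that the two discovery channels see the same particle, with no assumption about the loops.

\end{document}
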